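\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the contact angle condition]
{A short proof of the contact angle condition for limits of diffused interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kagaya and Tonegawa on the contact
angle of varifolds arising from critical points of a diffused interface
energy. The proof rests on one pointwise inequality for the stress tensor at
the boundary and needs no information on the limit phases inside the domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ of critical points, with
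$\int_\Omega u\,dx$ prescribed, of the energy
\begin{equation}\label{energy}
E_\ep(u)=\int_\Omega \frac{\ep|\nabla u|^2}{2}+\frac{W(u)}{\ep}\,dx
+\int_{\partial\Omega}\sigma(u)\,d\Ha^{n-1}.
\end{equation}
This is Cahn's model \cite{C} of a two-phase fluid in a container
$\Omega\subset\R^n$. The wells $\pm1$ of $W$ are the pure phases and $\sigma$
is the energy of contact with the wall. The interface between the phases is
expected to meet the wall at the angle $\theta$ given by
\begin{equation}\label{angle}
c_0\cos\theta=\sigma(1)-\sigma(-1),\qquad c_0=\int_{-1}^1\sqrt{2W(s)}\,ds .
\end{equation}

Modica \cite{M3} justified this for minimizers. Kagaya and Tonegawa
\cite[Theorem 3.2]{KT} treated arbitrary critical points whose discrepancy
tends to zero. They proved that the limit varifold has finite first
variation, and that its tangential part on $\partial\Omega$ is the one
dictated by \eqref{angle}. Their proof expands the first variation into five
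terms, and goes through these terms once to bound the energy on
$\partial\Omega$ and again to pass to the limit. The Lagrange multiplier is
handled through the limit function in $BV(\Omega)$, its reduced boundary and
its trace. The same expansion is used in \cite{LPS} for $\sigma=0$, and a
parabolic version of the theorem is given in \cite{MTTW}. We know of no
shorter proof in the literature.

We work instead with the stress tensor, normalized so that its pressure term
is non-negative. The force which it exerts on the wall then lies in a fixed
cone around the normal. The whole force is therefore controlled by its normal
component, whose integral is bounded by the divergence theorem. This replaces
the expansion and the term-by-term estimates. To identify the contact angle we
only use that the pressure is bounded, so that a thin layer along the wall
contributes nothing. No limit function in $\Omega$ is introduced, and neither
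the interior theory of \cite{HT} nor the compactness, trace and structure
theorems for $BV(\Omega)$ are needed.

The tools themselves are known. The stress tensor is classical; see
\cite{DFWW} for a recent use with the Neumann condition. Testing with an
extension of the normal and integrating $\sigma(u)$ by parts on
$\partial\Omega$ are taken from \cite{KT} (see also \cite{MT}), and our bound
on the force is equivalent to \cite[Lemma 4.2]{KT}. Compactness of the boundary
values comes, as in \cite{KT}, from the argument of \cite{M2,St}. Cutting off
test fields in a thin layer is a standard device for free boundary varifolds
\cite{GJ,D}.

Section \ref{pre} fixes the notation, and Section \ref{main} states the
results. The proofs are in Section \ref{proof}. In Section \ref{remark}, which
is not needed for these proofs, we add that the assumption on the discrepancy
always holds.

\section{Preliminaries}\label{pre}

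Throughout, $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain with outer
unit normal $\nu$. Let $d$ be the signed distance to $\partial\Omega$, positive
in $\Omega$, and fix $N\in C_c^\infty(\R^n;\R^n)$ with $N=-\nabla d$ near
$\partial\Omega$. Thus $N=\nu$ on $\partial\Omega$. Our assumptions are those
of \cite{KT}.
\begin{itemize}
\item[(A1)] The function $W\in C^\infty(\R)$ is non-negative, vanishes at
$\pm1$ and has exactly one local maximum in $(-1,1)$. Moreover $W''>0$ outside
$(-\gamma,\gamma)$ for some $\gamma\in(0,1)$.
\item[(A2)] We are given $\ep_i\in(0,1)$ with $\ep_i\to0$, $\lambda_i\in\R$ and
$u_i\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{pde}
-\ep_i\Delta u_i+\frac{W'(u_i)}{\ep_i}=\lambda_i\quad\mbox{in }\Omega .
\end{equation}
\item[(A3)] We have $|u_i|\le C$, $|\lambda_i|\le C$ and
$E_{\ep_i}(u_i)\le E_0$, with $C$ and $E_0$ independent of $i$.
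\end{itemize}
The letter $c$ denotes constants independent of $i$. The energy density and the
discrepancy are
\[
e_i:=\frac{\ep_i|\nabla u_i|^2}{2}+\frac{W(u_i)}{\ep_i},\qquad
\xi_i:=\frac{\ep_i|\nabla u_i|^2}{2}-\frac{W(u_i)}{\ep_i}.
\]
Since $\sigma(u_i)$ is uniformly bounded, (A3) gives $\int_\Omega e_i\,dx\le c$.
By Young's inequality,
\begin{equation}\label{young}
\sqrt{2W(u_i)}\,|\nabla u_i|\le e_i .
\end{equation}
Put $\Phi(s):=-1+\frac2{c_0}\int_{-1}^s\sqrt{2W(t)}\,dt$ and $w_i:=\Phi(u_i)$.
The only zeros of $W$ are $\pm1$. They are non-degenerate, and the $C^1$
function $s-\Phi(s)$ vanishes at both. Hence on $\overline\Omega$
\begin{equation}\label{w}
|w_i|\le c,\qquad |\nabla w_i|\le c\,e_i,\qquad
|u_i-w_i|^2\le c\,W(u_i)\le c\,\ep_ie_i .
\end{equation}

For varifolds we follow \cite{S}. A hyperplane is identified with the
orthogonal projection onto it, and $A\cdot B:=\sum_{j,k}A_{jk}B_{jk}$. A
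varifold $V$ is a Radon measure on $\R^n\times\mathbf G(n,n-1)$, and its first
variation is
\[
\delta V(g):=\int\nabla g(x)\cdot S\,dV(x,S),\qquad g\in C^1_c(\R^n;\R^n).
\]
If $|\delta V(g)|\le c\sup|g|$ for all $g$, then $\delta V$ is a vector-valued
measure with finite total variation $\|\delta V\|$, and
$\delta V\lfloor_{\partial\Omega}$ denotes its restriction to $\partial\Omega$.
Let $S_i:=I-|\nabla u_i|^{-2}\,\nabla u_i\otimes\nabla u_i$ where
$\nabla u_i\ne0$, and $S_i:=0$ elsewhere. The varifold associated with $u_i$ is
\[
V_i(\phi):=\frac1{c_0}\int_{\Omega\cap\{\nabla u_i\neq0\}}\phi(x,S_i)\,e_i\,dx,
\]
so that
\begin{equation}\label{dVi}
c_0\,\delta V_i(g)=\int_\Omega e_iS_i\cdot\nabla g\,dx .
\end{equation}
The $V_i$ have bounded mass. We pass to a subsequence along which they converge
as measures to a varifold $V$.

\section{Boundary behavior}\label{main}

The remaining assumptions of \cite{KT} are the following.
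\begin{itemize}
\item[(A4)] We have $\sigma\in C^\infty(\R)$ and $|\sigma'|\le C_1\sqrt{2W}$ on
$\R$, where $0\le C_1<1$.
\item[(A5)] On $\partial\Omega$ we have
$\ep_i\langle\nabla u_i,\nu\rangle=-\sigma'(u_i)$.
\item[(A6)] $\lim_{i\to\infty}\int_\Omega|\xi_i|\,dx=0$.
\end{itemize}
By (A4), formula \eqref{angle} defines an angle $\theta\in(0,\pi)$. In
\cite{KT}, (A6) is phrased as the vanishing of the weak limit on $\R^n$ of the
measures $|\xi_i|\,dx\lfloor_\Omega$. This is the same condition, because
$\overline\Omega$ is compact.

The first theorem provides the wetted part of the wall.

\begin{thm}[{\cite[Theorem 3.1]{KT}}]\label{trace}
Assume (A1)--(A5). Along a subsequence, $u_i$ converges $\Ha^{n-1}$ a.e.\ on
$\partial\Omega$ to a function $\tilde u\in BV(\partial\Omega)$ with values in
$\{\pm1\}$.
\end{thm}

Thus $\{\tilde u=1\}$ has finite perimeter in $\partial\Omega$. Let
$\partial^*\{\tilde u=1\}$ be its reduced boundary and $\tau$ its inner unit
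normal, which is tangent to $\partial\Omega$ (see \cite[Chapter 5]{EG}). The
main theorem reads as follows.

\begin{thm}[{\cite[Theorem 3.2]{KT}}]\label{contact}
Assume (A1)--(A6), and let $V$ and $\tilde u$ be as above.
\begin{itemize}
\item[(1)] $\|\delta V\|(\R^n)=\|\delta V\|(\overline\Omega)<\infty$.
\item[(2)] If $g\in C(\partial\Omega;\R^n)$ and $\langle g,\nu\rangle=0$, then
\begin{equation}\label{goal}
\delta V\lfloor_{\partial\Omega}(g)
=\cos\theta\int_{\partial^*\{\tilde u=1\}}\langle g,\tau\rangle\,d\Ha^{n-2}.
\end{equation}
\end{itemize}
\end{thm}

\section{Proof of Theorems \ref{trace} and \ref{contact}}\label{proof}

Define the pressure and the stress tensor by
\[
p_i:=C^2-\lambda_iu_i\in[0,2C^2],\qquad
T_i:=(e_i+p_i)I-\ep_i\nabla u_i\otimes\nabla u_i .
\]
Note that $\int_\Omega|T_i|\,dx\le c$. By (A5), the force on the wall is
\begin{equation}\label{force}
F_i:=T_i\nu=(e_i+p_i)\nu+\nabla(\sigma(u_i))\quad\mbox{on }\partial\Omega .
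\end{equation}

\begin{lem}\label{key}
Assume (A1)--(A5). Then $F_i$ and $e_i$ are bounded in $L^1(\partial\Omega)$,
and for all $g\in C^1_c(\R^n;\R^n)$
\begin{equation}\label{balance}
\int_\Omega T_i\cdot\nabla g\,dx
=\int_{\partial\Omega}\langle F_i,g\rangle\,d\Ha^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pde},
$\dv T_i=(\ep_i^{-1}W'(u_i)-\lambda_i-\ep_i\Delta u_i)\nabla u_i=0$, which gives
\eqref{balance}. By (A4) and \eqref{young}, the last term of \eqref{force} has
length at most $C_1e_i$. Since $p_i\ge0$, it follows that
\[
(1-C_1)(e_i+p_i)\le\langle F_i,\nu\rangle\le|F_i|\le2(e_i+p_i).
\]
So $e_i$ and $|F_i|$ are at most $c\langle F_i,\nu\rangle$, and the integral of
$\langle F_i,\nu\rangle$ is bounded by \eqref{balance} with $g=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By Lemma \ref{key} and \eqref{w}, $w_i$ is bounded in $W^{1,1}(\partial\Omega)$,
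while $u_i-w_i$ and $W(u_i)$ tend to $0$ in $L^1(\partial\Omega)$. By $BV$
compactness, a subsequence of $w_i$, and hence of $u_i$, converges in
$L^1(\partial\Omega)$ to some $\tilde u\in BV(\partial\Omega)$. Along a further
subsequence $u_i\to\tilde u$ and $W(u_i)\to0$ a.e., so $\tilde u=\pm1$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact} (1)]
Since $\ep_i|\nabla u_i|^2=e_i+\xi_i$, at every point of $\Omega$ we have
\[
T_i=e_iS_i+p_iI-\xi_i(I-S_i).
\]
Insert this in \eqref{balance}. By \eqref{dVi} and (A6), for
$g\in C^1_c(\R^n;\R^n)$,
\begin{equation}\label{limit}
c_0\,\delta V(g)=\lim_{i\to\infty}\Big(
\int_{\partial\Omega}\langle F_i,g\rangle\,d\Ha^{n-1}
-\int_\Omega p_i\dv g\,dx\Big).
\end{equation}
The first integral is bounded by $c\sup|g|$ by Lemma \ref{key}. In the second,
\eqref{w} lets us replace $p_i$ by $C^2-\lambda_iw_i$ without changing the
limit. These functions are uniformly bounded and their gradients are bounded in
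$L^1(\Omega)$, so integration by parts gives the same bound. Hence
$|\delta V(g)|\le c\sup|g|$ with $c$ independent of $g$. By \eqref{limit},
$\delta V$ is supported in $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact} (2)]
We may assume that $g\in C^1_c(\R^n;\R^n)$. Indeed, if smooth fields $g_k$
converge to $g$ uniformly on $\partial\Omega$, so do the tangential fields
$g_k-\langle g_k,N\rangle N$. Denote the right-hand side of \eqref{goal} by
$J$. As $g$ is tangential, \eqref{force} and bounded convergence give
\begin{align*}
\int_{\partial\Omega}\langle F_i,g\rangle\,d\Ha^{n-1}
&=-\int_{\partial\Omega}\sigma(u_i)\dv_{\partial\Omega}g\,d\Ha^{n-1}\\
&\to-\int_{\partial\Omega}\sigma(\tilde u)\dv_{\partial\Omega}g\,d\Ha^{n-1}
=c_0J .
\end{align*}
The last equality is the Gauss--Green formula on $\partial\Omega$ for
$\sigma(\tilde u)=\sigma(-1)+c_0\cos\theta\,\chi_{\{\tilde u=1\}}$.

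Take $\eta\in C_c^\infty((-1,1))$ with $\eta(0)=1$, and put $g^r:=\eta(d/r)g$
for small $r>0$. Since $g^r=g$ on $\partial\Omega$, \eqref{limit} yields
\[
c_0\,|\delta V(g^r)-J|\le2C^2\int_\Omega|\dv g^r|\,dx .
\]
The function $\langle g,\nabla d\rangle$ vanishes on $\partial\Omega$, so it is
$O(r)$ on $\{|d|<r\}$. Thus $\dv g^r$ is bounded independently of $r$ and
vanishes outside this layer, and the right-hand side is $O(r)$. As $r\to0$, we
have $\delta V(g^r)\to\delta V\lfloor_{\partial\Omega}(g)$ by (1) and bounded
convergence. This proves \eqref{goal}.
\end{proof}

\section{Additional remarks}\label{remark}

The proof of the main theorem is now complete. We close with a separate
application of Lemma \ref{key}. It is conjectured in \cite[Remark 2.4]{KT} that
(A6) holds under a geometric condition on $\Omega$. For $\sigma=0$ it is proved
without any such condition in \cite{LPS}. The same is true in general.

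\begin{thm}\label{disc}
Assumptions (A1)--(A5) imply (A6). In particular, Theorem \ref{contact} holds
under (A1)--(A5) alone.
\end{thm}

Here, unlike in Section \ref{proof}, we use elliptic estimates and two known
theorems. By Hutchinson and Tonegawa \cite{HT}, (A1)--(A3) imply that
$\xi_i\to0$ in $L^1_{\rm loc}(\Omega)$. By Modica \cite{M1}, every bounded
solution of $\Delta v=W'(v)$ on $\R^n$ satisfies $|\nabla v|^2\le2W(v)$. Steps
2 and 3 below follow the scheme of Chen \cite{Ch} for the Neumann problem. The
additional observation is that, by Lemma \ref{key}, the contact energy is felt
only on a set of volume $O(\ep_i^2)$.

\begin{proof}
\emph{Step 1: reduction to the positive part $\xi_i^+$.} Near $\partial\Omega$
we have $\langle T_iN,N\rangle\ge e_i-\ep_i|\nabla u_i|^2=-\xi_i$. Since
$\dv T_i=0$, for small $t>0$
\[
-\int_{\{d=t\}}\xi_i\,d\Ha^{n-1}\le\int_{\{d>t\}}T_i\cdot\nabla N\,dx\le c .
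\]
Integrating over $t\in(0,r)$ and using $|\xi_i|=2\xi_i^+-\xi_i$, we get
\[
\int_\Omega|\xi_i|\,dx\le\int_{\{d\ge r\}}|\xi_i|\,dx+2\int_\Omega\xi_i^+\,dx+cr .
\]
By \cite{HT}, it is therefore enough to prove $\int_\Omega\xi_i^+\,dx\to0$.

\emph{Step 2: the region near the wells.} Let $a$ be the local maximum point of
$W$ in $(-1,1)$, and let $s>0$ be small. Let $h$ be the continuous function with
$h(t)=t\mp1$ for $|t\mp1|\le s$ and $h(a)=0$, which is affine on $[-1+s,a]$ and
on $[a,1-s]$, and locally constant outside $[-1-s,1+s]$. Then $|h|\le s$ and
$h'\ge-cs$, and $hW'\ge0$ by (A1). Testing \eqref{pde} with $h(u_i)$ gives
\[
\int_\Omega\ep_ih'(u_i)|\nabla u_i|^2\,dx\le\lambda_i\int_\Omega h(u_i)\,dx
-\int_{\partial\Omega}\sigma'(u_i)h(u_i)\,d\Ha^{n-1}\le cs .
\]
Put $G_i:=\{x\in\Omega:||u_i(x)|-1|<s\}$. We have $h'(u_i)=1$ on $G_i$, and
$W(u_i)\ge s^2/c$ on $\Omega\setminus G_i$. With the energy bound this gives
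\begin{equation}\label{wells}
\int_{G_i}\xi_i^+\,dx\le\int_{G_i}\ep_i|\nabla u_i|^2\,dx\le cs,\qquad
|\Omega\setminus G_i|\le c\,\ep_is^{-2},
\end{equation}
where $c$ does not depend on $s$.

\emph{Step 3: the region of large discrepancy.} For $x\in\Omega$, the function
$v(y):=u_i(x+\ep_iy)$ solves $\Delta v=W'(v)-\ep_i\lambda_i$ with
$\langle\nabla v,\nu\rangle=-\sigma'(v)$, on a domain whose boundary is smooth
uniformly in $i$ and $x$. The local $W^{2,2n}$ estimate for the Neumann problem
\cite{ADN} and the Sobolev embedding give
$\|v\|_{C^{1,1/2}}\le c(1+\sup|\nabla v|)$. Since $|v|\le C$, interpolation
yields $\|v\|_{C^{1,1/2}}\le c$. In particular $\xi_i\le c/\ep_i$.

Fix $\beta>0$ and let $A_i:=\{x\in\Omega:\ep_i\xi_i(x)\ge\beta\}$. We claim that
there is $k\in\mathbb N$ such that
\begin{equation}\label{claim}
\int_{\partial\Omega\cap B_{k\ep_i}(x)}e_i\,d\Ha^{n-1}\ge\frac{\ep_i^{n-2}}{k}
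\quad\mbox{for all }i\ge k\mbox{ and }x\in A_i .
\end{equation}
Otherwise we obtain, for each $k$, a rescaled function $v_k$ on a domain $D_k$,
coming from an index $i\ge k$, with
\[
\frac{|\nabla v_k(0)|^2}{2}-W(v_k(0))\ge\beta,\qquad
\int_{\partial D_k\cap B_k(0)}|\nabla v_k|^2\,d\Ha^{n-1}\le\frac2k .
\]
A subsequence converges locally in $C^1$, up to the boundary, to a bounded
solution of $\Delta v=W'(v)$ on $\R^n$ or on a closed half-space containing $0$.
In the second case $\nabla v=0$ on the boundary, so even reflection extends $v$
to a solution on $\R^n$. In both cases $|\nabla v(0)|^2\ge2W(v(0))+2\beta$,
contradicting \cite{M1}.

Integrate \eqref{claim} over $x\in A_i$. By Fubini's theorem and Lemma
\ref{key},
\[
\frac{\ep_i^{n-2}}{k}\,|A_i|\le c(k\ep_i)^n\int_{\partial\Omega}e_i\,d\Ha^{n-1}
\le c(k\ep_i)^n .
\]
Thus $|A_i|=O(\ep_i^2)$, and so $\int_{A_i}\xi_i^+\,dx\to0$. Outside $A_i$ we
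have $\xi_i^+\le\beta/\ep_i$, and \eqref{wells} now shows that
\[
\limsup_{i\to\infty}\int_\Omega\xi_i^+\,dx\le cs+c\beta s^{-2}.
\]
Letting $\beta\to0$ and then $s\to0$ finishes the proof.
\end{proof}

\end{document}
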